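\documentclass[amsmath,amssymb,aps]{revtex4}
\usepackage{bm}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Fo}{\mathcal{F}_{\rm opt}}
\newcommand{\Fb}{\mathcal{F}_{\rm Bell}}
\newcommand{\Fi}{\mathcal{F}_{\rm im}}
\newcommand{\Fr}{\mathcal{F}_{\rm re}}

\begin{document}
\title{The fidelity of noisy controlled quantum teleportation optimized over all local protocols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study controlled teleportation with a three-qubit resource whose qubits pass through channels that interpolate between amplitude damping and dephasing. Wei, Yan and Gao recently optimized this seven-parameter model over projective measurements and Pauli corrections. We allow arbitrary local operations and any number of rounds of communication among the three parties. We derive an achievable fidelity that is never below theirs, and is strictly larger at almost every point where theirs exceeds $2/3$. We prove that it is the exact optimum on an open set of parameters. For generic noise of any strength on the controller's qubit, this set contains all sufficiently weak channels on the other two qubits. We also give an upper bound valid for all parameters. When each channel is amplitude damping or dephasing, we determine the optimum at all noise strengths, and show that a three-outcome measurement by the controller can outperform every projective one. Exact conditions follow for beating the classical limit under damping, and for a revival of the fidelity under noise on the controller's qubit.
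\end{abstract}

\maketitle

\section{Introduction}

In quantum teleportation \cite{Bennett}, Alice sends an unknown qubit to Bob by means of shared entanglement, local operations and classical communication (LOCC). With a mixed resource, the best average fidelity is $(2f+1)/3$, where $f$ is the largest overlap with a Bell state that LOCC can produce \cite{HHH}. Verstraete and Verschelde \cite{VV} solved this optimization for two qubits. One party applies a filter, and the pair is replaced by a product state if the filter fails.

Controlled teleportation \cite{KB} adds a third party, Charlie, whose cooperation is required. Gao, Yan and Li \cite{GYL} characterized the three-qubit states that allow it to succeed perfectly. The usual figure of merit assumes that Charlie first makes a projective measurement and that the others then apply unitaries \cite{LJK,JKL,Shin}. This restriction needs a justification, because classical messages sent back to a helper can increase the entanglement that he is able to localize \cite{GS}.

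Studies of noisy resources use protocols of the same restricted kind. They cover maximal slice states with losses \cite{MS}, three-qubit X states \cite{Bar}, and Greenberger-Horne-Zeilinger (GHZ) states in standard channels \cite{Archana}. The closest work is that of Wei, Yan and Gao \cite{WYG}, who let the state of Ref.~\cite{GYL} pass through three generalized noisy channels. They obtained a closed expression, which we call $\Fb$, by maximizing over Charlie's basis and over the four Bell states used as targets.

In this paper we study the optimum $\Fo$ of their model over all three-party LOCC protocols. We show that $\Fb$ is almost never optimal when it exceeds $2/3$, give better protocols, and prove matching upper bounds. Three earlier ideas are used. The partial-transpose form of the fidelity and the filter-or-reset step come from Ref.~\cite{VV}. The trace norm as the largest coherence that a measurement can recover is known from quantum erasure \cite{EB}; see also Ref.~\cite{Huang} for assisted entanglement of states supported on $|00\rangle$ and $|11\rangle$. Certifying a measurement by a Lagrange operator goes back to quantum detection theory \cite{YKL}. Our contribution is to construct such certificates against all three-party protocols when all three qubits are noisy.

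The paper is organized as follows. Section~\ref{S2} gives the model and the fidelity of a general protocol. Section~\ref{S3} states the results for three noisy channels. Section~\ref{S4} works out special cases, and Sec.~\ref{S5} concludes. The longer proofs are in the appendices.

\section{The average fidelity of a general protocol via noisy channels}\label{S2}

Charlie, Alice and Bob hold the qubits $A$, $B$ and $C$, respectively, of
\begin{equation}
|\Psi\rangle=a_0|000\rangle+a_1|100\rangle+\tfrac{1}{\sqrt2}|111\rangle
=\tfrac{1}{\sqrt2}\big(|\alpha\rangle|00\rangle+|1\rangle|11\rangle\big).
\end{equation}
Here $|\alpha\rangle=s|0\rangle+c|1\rangle$, $s=\sqrt2a_0>0$, $c=\sqrt2a_1\geq0$ and $s^2+c^2=1$. As in Ref.~\cite{WYG}, the channel $\Lambda_A$ has the Kraus operators
\begin{equation}
\begin{bmatrix}1&0\\0&\sqrt{1-q}\end{bmatrix},\qquad
\sqrt q\begin{bmatrix}0&\cos\zeta_A\\0&\sin\zeta_A\end{bmatrix},
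\end{equation}
and $\Lambda_B$, $\Lambda_C$ have the same form with parameters $(k,\zeta_B)$, $(r,\zeta_C)$. The value $\zeta=0$ gives amplitude damping and $\zeta=\pi/2$ gives dephasing.

Put $\tau_j=\Lambda_j(|1\rangle\langle1|)$, $\tilde s=s\sqrt{1-q}$ and $w=\sqrt{(1-k)(1-r)}$. The noisy resource $\rho$ is given by
\begin{equation}\label{rho}
2\rho=\omega\otimes|00\rangle\langle00|+w\big(X\otimes|00\rangle\langle11|+X^\dagger\otimes|11\rangle\langle00|\big)+\tau_A\otimes\tau_B\otimes\tau_C ,
\end{equation}
where
\begin{equation}
\omega=\Lambda_A(|\alpha\rangle\langle\alpha|)=s^2|0\rangle\langle0|+c\tilde s\sigma_x+c^2\tau_A,\qquad
X=\Lambda_A(|\alpha\rangle\langle1|)=c\tau_A+\tilde s|0\rangle\langle1| .
\end{equation}
The sign of
\begin{equation}\label{det}
\det X=cq\sqrt{1-q}\,\cos\zeta_A\big(c\sqrt{1-q}\cos\zeta_A-s\sin\zeta_A\big)
\end{equation}
will select Charlie's measurement. We write
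\begin{equation}
\tau_B=\begin{bmatrix}\beta&\beta_1\\ \beta_1&1-\beta\end{bmatrix},\qquad
\tau_C=\begin{bmatrix}\gamma&\gamma_1\\ \gamma_1&1-\gamma\end{bmatrix},
\end{equation}
with $\beta=k\cos^2\zeta_B$, $\beta_1=\frac k2\sin2\zeta_B$, $\gamma=r\cos^2\zeta_C$ and $\gamma_1=\frac r2\sin2\zeta_C$, and we define
\begin{equation}
P=\beta(1-\gamma),\quad Q=\gamma(1-\beta),\quad z=\tfrac12(P+Q),\quad y=\beta_1\gamma_1,\quad
\mu_\pm=\beta_1(1-2\gamma)\mp\gamma_1(1-2\beta).
\end{equation}
The parameters $y$ and $z$ agree with those of Ref.~\cite{WYG}.

Let $\Fo$ be the supremum, over deterministic three-party LOCC protocols using one copy of $\rho$, of the fidelity averaged over all pure input states. Then $\Fo=(2f+1)/3$, where $f$ is the supremum of the overlap with $|\Phi\rangle=(|00\rangle+|11\rangle)/\sqrt2$ of a state that the parties can prepare between Alice and Bob. The argument of Ref.~\cite{HHH} applies unchanged. A protocol of fidelity $F$, applied to half of a Bell pair made by Alice, prepares a state of overlap $(3F-1)/2$. Conversely, standard teleportation through a state of overlap $f$ has fidelity $(2f+1)/3$.

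Every such preparation has product Kraus operators $\langle\psi_m|\otimes S_m\otimes T_m$, with unnormalized vectors $\psi_m$ and $2\times2$ matrices $S_m$, $T_m$ satisfying
\begin{equation}\label{compl}
\sum_m|\psi_m\rangle\langle\psi_m|\otimes S_m^\dagger S_m\otimes T_m^\dagger T_m=I .
\end{equation}
For a matrix $G$ write $|G\rangle=\sum G_{ij}|ij\rangle$, and let $J=|0\rangle\langle1|-|1\rangle\langle0|$. The partial transpose of $I-2|\Phi\rangle\langle\Phi|$ on $C$ is $|J\rangle\langle J|$. Hence the fidelity of the protocol is
\begin{equation}\label{F}
F=\frac23+\frac16\sum_m g(\psi_m,G_m),\qquad G_m=S_m^\dagger JT_m,\qquad
g(\psi,G)=-2\langle\psi|\langle G|\,\rho^{T_C}\,|\psi\rangle|G\rangle .
\end{equation}
We call $g$ the gain of a branch. For the state (\ref{rho}),
\begin{equation}\label{g}
g(\psi,G)=-a|G_{00}|^2-2w\,{\rm Re}(\chi\,\overline{G}_{01}G_{10})-b\,\langle G|\tau_B\otimes\tau_C|G\rangle ,
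\end{equation}
where $a=\langle\omega\rangle$, $b=\langle\tau_A\rangle$, $\chi=\langle X\rangle$, and $\langle\,\cdot\,\rangle$ stands for $\langle\psi|\cdot|\psi\rangle$. Since $|G_{ij}|^2\leq(S^\dagger S)_{ii}(T^\dagger T)_{jj}$, Eq.~(\ref{compl}) implies
\begin{equation}\label{sub}
\sum_m|(G_m)_{01}|^2|\psi_m\rangle\langle\psi_m|\leq I,\qquad
\sum_m|(G_m)_{10}|^2|\psi_m\rangle\langle\psi_m|\leq I .
\end{equation}

In the other direction, any measurement $\{|\psi_m\rangle\langle\psi_m|\}$ on $A$ and any matrices with $\|G_m\|\leq1$ define a protocol of fidelity (\ref{F}). Charlie announces $m$ and Bob applies the filter $J^{-1}G_m$. If it fails, Alice and Bob reset their pair to $|00\rangle$, which has zero gain. The choice $G_m=0$ means that they always reset on outcome $m$. If $w=0$, then $g\leq0$ and $\Fo=2/3$, so we assume $k,r<1$ from now on.

We need one matrix identity. For a polar decomposition $N=O|N|$ with $O$ unitary, set
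\begin{equation}
Y_N=\tfrac12\big(|N|+|N^\dagger|\big),\qquad \Tr\,Y_N=\|N\|_1 .
\end{equation}
Expanding the square, with $\phi=\arg\langle N\rangle$, gives
\begin{equation}\label{polar}
2\big(\langle Y_N\rangle-|\langle N\rangle|\big)=\big\||N|^{1/2}(I-{\rm e}^{{\rm i}\phi}O^\dagger)\psi\big\|^2\geq0 .
\end{equation}
Equality holds when $\psi$ is an eigenvector of $O$. In particular, the values $|\langle N\rangle|$ in an orthonormal eigenbasis of $O$ add up to $\|N\|_1$.

\section{The optimal fidelity through three noisy channels}\label{S3}

We begin with unitary corrections. Up to a phase, the rows of a unitary $G$ are $(u,v)$ and $(-\bar v,\bar u)$. With $u=u_1+{\rm i}u_2$, $v=v_1+{\rm i}v_2$ and $\chi=\chi_1+{\rm i}\chi_2$, Eq.~(\ref{g}) is the quadratic form in the unit vector $(u_1,v_1,v_2,u_2)$ with matrix
\begin{equation}\label{H}
H(a,b,\chi)=\begin{bmatrix}
-a-b(1-2z+2y)&-b\mu_+&0&0\\
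-b\mu_+&2w\chi_1+2b(y-z)&2w\chi_2&0\\
0&2w\chi_2&-2w\chi_1-2b(y+z)&b\mu_-\\
0&0&b\mu_-&-a-b(1-2z-2y)
\end{bmatrix}.
\end{equation}
The four Bell targets of Ref.~\cite{WYG} give the four diagonal entries. The best unitary correction gives the largest eigenvalue.

Suppose Charlie measures in the basis $(|0\rangle\pm{\rm i}|1\rangle)/\sqrt2$. Then $a=b=\frac12$ and $\chi=\frac12(c\pm{\rm i}\tilde s)$, and the two matrices $H$ have the same spectrum. The resulting fidelity is
\begin{equation}\label{Fim}
\Fi=\frac23+\frac{\lambda}{6},
\end{equation}
where $\lambda$ is the largest eigenvalue of $H(1,1,c+{\rm i}\tilde s)$. With $L_\pm=\lambda+2-2z\pm2y$, it is the largest root of the quartic
\begin{equation}\label{quartic}
\big[(\lambda-2wc-2y+2z)L_+-\mu_+^2\big]\big[(\lambda+2wc+2y+2z)L_--\mu_-^2\big]=4w^2\tilde s^2L_+L_- .
\end{equation}
This fidelity does not depend on $\zeta_A$.

Suppose instead that Charlie uses a real basis $\{|\theta\rangle,|\theta+\pi\rangle\}$, where $|\theta\rangle=\cos\frac\theta2|0\rangle+\sin\frac\theta2|1\rangle$. Then $\chi_2=0$ and $H$ splits into two blocks. With $a,b,\chi$ evaluated in $|\theta\rangle$ and $p=(a+b)/2$, their larger eigenvalues are
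\begin{equation}
\lambda_\pm(\theta)=\pm w\chi-p+\sqrt{\big[p\pm w\chi+2b(\pm y-z)\big]^2+b^2\mu_\pm^2}.
\end{equation}
Allowing a reset on either outcome, the parties reach
\begin{equation}\label{Fre}
\Fr=\frac23+\frac16\max_\theta\big[h(\theta)+h(\theta+\pi)\big],\qquad h=\max\{0,\lambda_+,\lambda_-\}.
\end{equation}

\medskip\noindent{\bf Result 1.} {\it For all values of the seven parameters,
\begin{equation}\label{R1}
\Fo\geq\max\{\Fi,\Fr\}\geq\Fb .
\end{equation}
The second inequality is strict whenever $\Fb>2/3$ and $\mu_+\mu_-\neq0$.}\medskip

The first inequality holds by construction. For the second, fix the two Bell targets. The diagonal entries of $H$ are expectation values of real symmetric matrices. The fidelity is therefore affine in the Bloch vector of Charlie's basis and independent of its $\sigma_y$ component, so a real basis maximizes it. In that basis $\lambda_\pm$ is at least as large as both diagonal entries of its block, and strictly larger if $b\mu_\pm\neq0$. The two values of $b$ add up to $1$, so one of them is positive. Together with $\Fr\geq2/3$, this proves Result 1.

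The condition $\mu_+\mu_-\neq0$ fails only on a set of measure zero. Note also that the branch $\frac23+\frac13(wc+y-z)$ of Ref.~\cite{WYG}, for which Charlie's basis is arbitrary, comes from the second diagonal entry of $H(1,1,c+{\rm i}\tilde s)$. For $q<1$ it is strictly below $\Fi$, and hence is never optimal.

A simpler lower bound follows by setting $u=0$. Then $g=2\,{\rm Re}[(w\chi+yb)\bar v^2]-2zb$, and we can apply Eq.~(\ref{polar}) to the real matrix $wX+y\tau_A$. Its polar factor is a rotation, which is diagonal in the $\sigma_y$ basis, or a reflection, which is diagonal in a real basis. Thus
\begin{equation}\label{low}
\max\{\Fi,\Fr\}\geq\frac23+\frac13\big(\|wX+y\tau_A\|_1-z\big).
\end{equation}

We turn to upper bounds. Let $\ell_B=\beta_1^2/\det\tau_B$ if $\beta_1\neq0$, and $\ell_B=0$ otherwise. Define $\ell_C$ in the same way, and put
\begin{equation}
\eta=(1+\ell_B+\ell_C)^{-1},\qquad N=wX-\eta y\tau_A .
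\end{equation}
A subscript $+$ on a bracket denotes the positive part.

\medskip\noindent{\bf Result 2.} {\it For all values of the seven parameters,
\begin{equation}\label{up}
\Fo\leq\frac23+\frac16\Big[\Tr\,(Y_N-\eta P\tau_A)_++\Tr\,(Y_N-\eta Q\tau_A)_+\Big].
\end{equation}
If $Y_N\geq\eta\max\{P,Q\}\tau_A$, then
\begin{equation}\label{gap}
0\leq\Fo-\max\{\Fi,\Fr\}\leq\tfrac13\big[(1+\eta)|y|+(1-\eta)z\big]\leq\tfrac{5}{24}(k+r)^2 .
\end{equation}}

The proof is in Appendix~\ref{A}. When $\beta_1=\gamma_1=0$ we have $\eta=1$ and $y=0$, so Eqs.~(\ref{low}) and (\ref{up}) meet:
\begin{equation}\label{closed}
\Fo=\frac23+\frac13\big(w\|X\|_1-z\big)\qquad\text{if }\ \beta_1=\gamma_1=0\ \text{ and }\ wY_X\geq\max\{P,Q\}\tau_A .
\end{equation}
Equations (\ref{up}) and (\ref{closed}) remain true for an arbitrary qubit channel $\Lambda_A$. In that case Charlie attains Eq.~(\ref{closed}) by measuring in an eigenbasis of the polar factor of $X$.

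Our main result is that the first inequality in Eq.~(\ref{R1}) is an equality on an open set, which includes channels with intermediate values of $\zeta_B$ and $\zeta_C$.

\medskip\noindent{\bf Result 3.} {\it Consider any parameter point at which $\beta_1=\gamma_1=0$, $\det X\neq0$, and $wY_X-\max\{P,Q\}\tau_A$ is positive definite. Throughout a neighborhood of that point in the seven-dimensional parameter space,
\begin{equation}\label{exact}
\Fo=\begin{cases}\Fi,&\det X>0,\\ \Fr,&\det X<0.\end{cases}
\end{equation}
In particular, fix any $a_1$, $q$, $\zeta_A$ with $\det X\neq0$. Then Eq.~(\ref{exact}) holds for all $\zeta_B,\zeta_C$ once $k$ and $r$ are small enough. It also holds for any given $k,r<1$ once $\zeta_B$ and $\zeta_C$ are close enough to $\pi/2$.}\medskip

Appendix~\ref{B} proves a stronger statement. For every three-qubit state near such a resource, one projective measurement followed by unitary corrections is optimal among all LOCC protocols. The additional weak noise may be of any kind, including correlated noise.

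Under strong damping this is no longer true, and filters and a third outcome come into play.

\medskip\noindent{\bf Result 4.} {\it Let each of the three channels be amplitude damping or dephasing, with arbitrary strengths. For a real symmetric matrix $E\geq0$ put
\begin{equation}
b(E)=\Tr\,E\tau_A,\qquad \xi(E)=\sqrt{c^2b(E)^2+2c\tilde s\,b(E)E_{01}+\tilde s^2E_{00}E_{11}} .
\end{equation}
Then
\begin{equation}\label{damp}
\Fo=\frac23+\frac16\max_{0\leq E\leq I,\ 0\leq t\leq1}\Big\{2wt\,\xi(E)-\big(t^2\max\{P,Q\}+\min\{P,Q\}\big)b(E)\Big\}.
\end{equation}
If instead $\Lambda_A$ is arbitrary, $\beta_1=\gamma_1=0$ and $P=Q$, then, with $E$ Hermitian,
\begin{equation}\label{equal}
\Fo=\frac23+\frac13\max_{0\leq E\leq I}\Big\{w\|E^{1/2}XE^{1/2}\|_1-z\,\Tr\,E\tau_A\Big\}.
\end{equation}
In both cases there is an optimal protocol in which Charlie measures first, with at most three outcomes.}\medskip

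The proof is in Appendix~\ref{C}.

\section{The optimal fidelity in some special cases}\label{S4}

Table~\ref{T} compares $\Fo$ with $\Fb$ at one point from each of the three cases below.

\begin{table}[htbp]
\caption{Exact fidelities for $\zeta_A=\zeta_B=\zeta_C=0$. The values of $\Fb$ follow from the formulas of Ref.~\cite{WYG}.}\label{T}
\begin{tabular}{cccccc}
\hline\hline
~~$a_1$~~&~~$q$~~&~~$k=r$~~&$\Fb$&$\Fo$&~~Eq.~~\\ \hline
$1/2$&$1/4$&$0$&~~$2/3+\sqrt2/6\approx0.902$~~&~~$2/3+\sqrt{14}/12\approx0.978$~~&(\ref{one})\\
$0$&$0$&$3/4$&$11/16\approx0.688$&$25/36\approx0.694$&(\ref{two})\\
$1/2$&$1/4$&$1/4$&~~$2/3+(2\sqrt2-1)/16\approx0.781$~~&~~$2/3+(\sqrt{14}-1)/16\approx0.838$~~&(\ref{three})\\
\hline\hline
\end{tabular}
\end{table}

\subsection{The optimal fidelity through one noisy channel}

Let only qubit $A$ be noisy. A real $2\times2$ matrix satisfies $\|X\|_1^2=(\Tr X)^2+(X_{01}-X_{10})^2+4(-\det X)_+$. Equations (\ref{det}) and (\ref{closed}) therefore give, for all $a_1$, $q$ and $\zeta_A$,
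\begin{equation}\label{one}
\Fo=\frac23+\frac13\sqrt{1-s^2q+4cq\sqrt{1-q}\,\big[\cos\zeta_A(s\sin\zeta_A-c\sqrt{1-q}\cos\zeta_A)\big]_+}\, .
\end{equation}
Dephasing on $B$ and $C$ only multiplies the square root by $w$.

In the same notation, the result of Ref.~\cite{WYG} for this case is $\frac23+\frac13\max\{c,\sqrt{1-s^2q-4\det X}\}$. It is optimal exactly when $\det X\leq0$. For amplitude damping with $a_1>0$ and $0<q<1$ it is never optimal. In the first row of Table~\ref{T}, the $\sigma_y$ measurement reduces the infidelity by a factor of more than four.

Reference~\cite{WYG} inferred from plots that the fidelity decreases monotonically with $q$ when $a_1<a_0$. The exact boundary is different. Appendix~\ref{D} shows that Eq.~(\ref{one}) is nonincreasing in $q$ for every $\zeta_A$ if and only if
\begin{equation}\label{mono}
a_1\leq a_0/\sqrt2 .
\end{equation}
If $\sin2\zeta_A\leq0$, the positive part in Eq.~(\ref{one}) vanishes and there is no revival for any $a_1$.

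\subsection{The optimal fidelity through two noisy channels}

Take the GHZ state ($a_1=0$) with $q=0$ and equal amplitude damping $k=r$ on $B$ and $C$. Then $X=|0\rangle\langle1|$, $\tau_A=|1\rangle\langle1|$, $w=1-k$ and $z=k(1-k)$. The expression maximized in Eq.~(\ref{equal}) is $(1-k)(\sqrt{E_{00}E_{11}}-kE_{11})$, so
\begin{equation}\label{two}
\Fo=\begin{cases}\dfrac23+\dfrac{(1-k)^2}{3},&k\leq\frac12,\\[2mm] \dfrac23+\dfrac{1-k}{12k},&k\geq\frac12 .\end{cases}
\end{equation}
References \cite{MS,WYG} give the first expression for all $k$. For $k>1/2$ the excess over $2/3$ is larger than theirs by the factor $1/[4k(1-k)]$, which diverges as $k\to1$. With $e=1/(2k)$, the optimal measurement has the vectors $(|0\rangle\pm e|1\rangle)/\sqrt2$ and $\sqrt{1-e^2}\,|1\rangle$, and the pair is reset on the third outcome. In effect Charlie selects, after the noise has acted, a partially entangled input for the two channels. That such inputs can be preferable under damping is known from Ref.~\cite{BG}.

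For $1/2<k<1$, no protocol that starts with a projective measurement by Charlie reaches this value. Indeed, Eqs.~(\ref{g}) and (\ref{sub}), applied to the subsequent operations of Alice and Bob, bound the total gain of one outcome by $2(1-k)(|\chi|-kb)_+$. Here $|\chi|=\frac12\sin\theta$ and $b=\frac12(1\mp\cos\theta)$, where $\theta$ is the polar angle of the basis. If both outcomes contribute, the sum is at most $2(1-k)^2$. If only one does, it is at most $(1-k)/(\sqrt{1+k^2}+k)$. Both are smaller than the optimal total gain $(1-k)/(2k)$.

\subsection{The optimal fidelity through three damping channels}

Let $\zeta_A=\zeta_B=\zeta_C=0$, and put $\nu=\|X\|_1=\sqrt{1-s^2q}$. From $|X|=(X^\dagger X+|\det X|I)/\nu$ we get $2\nu Y_X=2c^2\tau_A+c\tilde s\sigma_x+\tilde s^2I$. For identical channels, $q=k=r$, the condition in Eq.~(\ref{closed}) is $Y_X\geq q\tau_A$. The matrix $2\nu(Y_X-q\tau_A)$ has trace $2\nu(\nu-q)$ and determinant $4(c^2-q\nu)^2q(1-q)+\tilde s^2\nu(\nu-2q)$. It is thus positive semidefinite when $\nu\geq2q$, and
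\begin{equation}\label{three}
\Fo=\frac23+\frac{1-q}{3}\Big(\sqrt{1-s^2q}-q\Big)\qquad\text{for }\ 4q^2+s^2q\leq1 .
\end{equation}

For independent strengths $0<q,k,r<1$, Eq.~(\ref{damp}) decides when the classical limit is exceeded. The maximum of $\xi(E)/b(E)$ is $c+s/(2\sqrt q)$. The minimum of $t\max\{P,Q\}+t^{-1}\min\{P,Q\}$ over $0<t\leq1$ is $2\sqrt{PQ}=2w\sqrt{kr}$. Hence
\begin{equation}
\Fo>\frac23\quad\Longleftrightarrow\quad c+\frac{s}{2\sqrt q}>\sqrt{kr}.
\end{equation}
This holds for all $0<q,k,r<1$ exactly when $c+s/2\geq1$, that is, when $c\geq3/5$. For such states no incomplete damping removes the quantum advantage. By contrast, the formulas of Ref.~\cite{WYG} give $\Fb=2/3$ at $c=3/5$ and $q=k=r=3/4$.

\section{Conclusion}\label{S5}

We have studied noisy controlled teleportation without restricting the local operations or the order of communication. The fidelity $\max\{\Fi,\Fr\}$ improves on that of Ref.~\cite{WYG} almost everywhere in the region where the latter is nonclassical. It is the exact optimum on an open set of the seven parameters, where the sign of $\det X$ tells Charlie whether to use the $\sigma_y$ basis or a real basis. For damping and dephasing channels we found the optimum at all strengths, and it can require three outcomes.

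We have not determined $\Fo$ at every point of the parameter space, and we have not estimated the size of the neighborhoods in Result 3. For strong noise with intermediate $\zeta_B$ or $\zeta_C$, we have in general only the bounds (\ref{R1}), (\ref{up}) and (\ref{gap}). Whether messages sent back to Charlie help in that regime remains open.

\appendix

\section{A proof of the upper bound}\label{A}

First let $\tau_B$ and $\tau_C$ be positive definite. The minimum of $\langle G|\tau_B\otimes\tau_C|G\rangle$ over $G_{00}$ and $G_{11}$ is a quadratic form in $(G_{01},G_{10})$. Its matrix is a Schur complement, namely the inverse of the corresponding block of $\tau_B^{-1}\otimes\tau_C^{-1}$. That block is
\begin{equation}
\frac{1}{\det\tau_B\det\tau_C}\begin{bmatrix}Q&y\\y&P\end{bmatrix}.
\end{equation}
Moreover,
\begin{equation}
PQ-y^2=(\det\tau_B+\beta_1^2)(\det\tau_C+\gamma_1^2)-\beta_1^2\gamma_1^2=\eta^{-1}\det\tau_B\det\tau_C .
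\end{equation}
It follows that
\begin{equation}\label{schur}
\langle G|\tau_B\otimes\tau_C|G\rangle\geq\eta\big[P|G_{01}|^2+Q|G_{10}|^2-2y\,{\rm Re}(\overline G_{01}G_{10})\big].
\end{equation}
Since $\det\tau_B=\beta(1-k)$, a singular $\tau_B$ is diagonal, and likewise for $\tau_C$. Approximating it by positive definite diagonal states leaves $\eta$ unchanged, so Eq.~(\ref{schur}) holds in all cases.

Insert this in Eq.~(\ref{g}), drop $-a|G_{00}|^2$, and use Eq.~(\ref{polar}):
\begin{equation}\label{branch}
\begin{aligned}
g&\leq2|\langle N\rangle|\,|G_{01}G_{10}|-\eta b\big(P|G_{01}|^2+Q|G_{10}|^2\big)\\
&\leq\langle Y_N-\eta P\tau_A\rangle|G_{01}|^2+\langle Y_N-\eta Q\tau_A\rangle|G_{10}|^2 .
\end{aligned}
\end{equation}
Replacing both operators by their positive parts and summing with Eq.~(\ref{sub}) proves Eq.~(\ref{up}).

If $Y_N\geq\eta\max\{P,Q\}\tau_A$, the bound equals $\frac23+\frac13(\|N\|_1-\eta z)$. The triangle inequality gives $\|N\|_1\leq\|wX+y\tau_A\|_1+(1+\eta)|y|$, and comparison with Eq.~(\ref{low}) gives the middle inequality of Eq.~(\ref{gap}). Finally, $\ell_B\leq k/(1-k)$ and $\ell_C\leq r/(1-r)$ imply $1-\eta\leq k+r$. Together with $z\leq(k+r)/2$ and $|y|\leq kr/4\leq(k+r)^2/16$, this gives the last inequality.

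\section{A proof that $\Fi$ or $\Fr$ is optimal on an open set}\label{B}

Let $\rho_0$ be the resource at a point satisfying the hypotheses of Result 3. The symbols $X,w,P,Q,z,a,b,\chi$ refer to $\rho_0$, and $Y=Y_X$. We write $g_\rho$ for the gain (\ref{F}) of an arbitrary three-qubit state $\rho$.

{\it 1. Certificates.} Rescale a nonzero Kraus operator so that $\|\psi\|=1$ and
\begin{equation}
\mathsf S=S^\dagger S=I+\bm m\cdot\bm\sigma,\qquad \mathsf T=T^\dagger T=I+\bm n\cdot\bm\sigma,\qquad |\bm m|,|\bm n|\leq1 .
\end{equation}
By the polar decomposition, $G=\mathsf S^{1/2}U\mathsf T^{1/2}$ with $U$ unitary. The points $(\psi,\bm m,\bm n,U)$, with $\psi$ and $U$ taken up to phases, form a compact space $\mathcal M$. For a Hermitian operator $W$ on $ABC$ define
\begin{equation}
\Delta_{\rho,W}(\psi,\bm m,\bm n,U)=\Tr\big[W(|\psi\rangle\langle\psi|\otimes\mathsf S\otimes\mathsf T)\big]-g_\rho(\psi,\mathsf S^{1/2}U\mathsf T^{1/2}).
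\end{equation}
This function is continuous on $\mathcal M$, smooth where $|\bm m|,|\bm n|<1$, and linear in $(\rho,W)$. If it is nonnegative, Eq.~(\ref{compl}) shows that every LOCC protocol has total gain at most $\Tr\,W$. For an orthonormal basis $\{\varphi_1,\varphi_2\}$ and unitaries $V_1,V_2$,
\begin{equation}\label{slack}
\Tr\,W-\sum_jg_\rho(\varphi_j,V_j)=\sum_j\Delta_{\rho,W}(\varphi_j,0,0,V_j).
\end{equation}
So it suffices to find $W$ such that $\Delta_{\rho,W}$ is nonnegative and vanishes at two such points.

{\it 2. A nondegenerate certificate for $\rho_0$.} Since $\det X\neq0$, we have $Y>0$ and $q<1$. Thus $X$ is not symmetric, and its real orthogonal polar factor $O$ is not $\pm I$. It has distinct eigenvalues $o_1,o_2$, with orthonormal eigenvectors $\psi_1,\psi_2$. Let $\varsigma>0$ be the smaller singular value of $X$. The quantity $\|(O-{\rm e}^{{\rm i}\phi})\psi\|^2$ is at least the variance of $O$ in $\psi$, so Eq.~(\ref{polar}) gives
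\begin{equation}\label{growth}
2(\langle Y\rangle-|\chi|)\geq\varsigma\,|o_1-o_2|^2\,|\langle\psi_1|\psi\rangle|^2|\langle\psi_2|\psi\rangle|^2 .
\end{equation}

Choose $0<\varepsilon\leq w^2$ so small that $Y_1=(w-\varepsilon)Y-P\tau_A$ and $Y_2=(w-\varepsilon)Y-Q\tau_A$ are positive semidefinite. Set
\begin{equation}
W_0=\frac\varepsilon2\,Y\otimes I\otimes I+Y_1\otimes|01\rangle\langle01|+Y_2\otimes|10\rangle\langle10|,\qquad \Delta_0=\Delta_{\rho_0,W_0}.
\end{equation}
Let $g_1=-a|G_{00}|^2-b|G_{11}|^2-2\,{\rm Re}(\chi\overline G_{01}G_{10})$ be the gain at $k=r=0$. In $g_{\rho_0}-\varepsilon g_1$ the coefficients of $|G_{00}|^2$ and $|G_{11}|^2$ are nonpositive, because $\varepsilon\leq w^2\leq(1-\beta)(1-\gamma)\leq1$. As in Eq.~(\ref{branch}),
\begin{equation}
g_{\rho_0}-\varepsilon g_1\leq\langle Y_1\rangle|G_{01}|^2+\langle Y_2\rangle|G_{10}|^2\leq\langle Y_1\rangle\mathsf S_{00}\mathsf T_{11}+\langle Y_2\rangle\mathsf S_{11}\mathsf T_{00}.
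\end{equation}
With $d=|\det G|=\sqrt{(1-|\bm m|^2)(1-|\bm n|^2)}$, we obtain
\begin{equation}\label{terms}
\Delta_0/\varepsilon\geq2\langle Y\rangle-g_1=2\langle Y\rangle(1-d)+2d\big(\langle Y\rangle-|\chi|\big)+\big(2d|\chi|-g_1\big).
\end{equation}
The first two terms on the right are nonnegative. So is the third: positivity of the conditional state at $k=r=0$ gives $|\chi|^2\leq ab$, whence $g_1\leq2|\chi|(|G_{01}G_{10}|-|G_{00}G_{11}|)\leq2d|\chi|$.

At a zero of $\Delta_0$, the first term forces $\bm m=\bm n=0$. By Eq.~(\ref{growth}), the second then forces $\psi=\psi_j$, where $|\chi|=\langle Y\rangle>0$. There
\begin{equation}
g_1=-(a+b)|u|^2+2\,{\rm Re}(\chi\bar v^2)
\end{equation}
is a real quadratic form with the simple largest eigenvalue $2|\chi|$. The third term therefore vanishes for exactly one unitary $U_j$ up to phase, given by $u=0$ and $v^2=\chi/|\chi|$. At $p_j=(\psi_j,0,0,U_j)$, both parts of $\Delta_0$ equal $2w\langle Y\rangle-2zb$. Thus $\Delta_0\geq0$, and its zeros are exactly $p_1$ and $p_2$.

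The Hessian of $\Delta_0$ at $p_j$ is positive definite. Indeed, the three terms in Eq.~(\ref{terms}) are smooth near $p_j$ and have a minimum there, so their Hessians are positive semidefinite. Consider a tangent vector that is null for all three. The first term shows that it has no $\bm m$ or $\bm n$ component. Equation (\ref{growth}) shows that it has no $\psi$ component. Simplicity of the eigenvalue $2|\chi|$ then shows that it has no $U$ component.

{\it 3. Perturbation of the certificate.} For a state $\rho$, let $(\psi_j',U_j')_{j=1,2}$ maximize $\sum_jg_\rho(\varphi_j,V_j)$ over orthonormal bases and unitaries. By Eq.~(\ref{slack}) and step 2, the maximizer for $\rho_0$ is unique up to labels. Compactness then gives $p_j'=(\psi_j',0,0,U_j')\to p_j$ as $\rho\to\rho_0$, after labeling.

Define Hermitian matrices $D_j$ by $\langle\psi|D_j|\psi\rangle=\Delta_{\rho,W_0}(\psi,0,0,U_j')$. By Eq.~(\ref{slack}), the basis $\{\psi_j'\}$ minimizes $\sum_j\langle\varphi_j|D_j|\varphi_j\rangle$. Its first variation under $\psi_1'\to\psi_1'+\delta\psi_2'$, $\psi_2'\to\psi_2'-\bar\delta\psi_1'$ must vanish, so
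\begin{equation}
\langle\psi_1'|D_1|\psi_2'\rangle=\langle\psi_1'|D_2|\psi_2'\rangle .
\end{equation}
This says that the matrix $Z$ defined by $Z\psi_j'=D_j\psi_j'$ is Hermitian. Let $\bm f_j$ and $\bm h_j$ be the gradients of $\Delta_{\rho,W_0}$ at $p_j'$ with respect to $\bm m$ and $\bm n$, and put
\begin{equation}
W=W_0-\frac14Z\otimes I\otimes I-\frac14\sum_j|\psi_j'\rangle\langle\psi_j'|\otimes\big(\bm f_j\cdot\bm\sigma\otimes I+I\otimes\bm h_j\cdot\bm\sigma\big).
\end{equation}
Then
\begin{equation}
\Delta_{\rho,W}=\Delta_{\rho,W_0}-\langle Z\rangle-\sum_j|\langle\psi_j'|\psi\rangle|^2(\bm f_j\cdot\bm m+\bm h_j\cdot\bm n).
\end{equation}
At $p_j'$, the value and the $\psi$ gradient of this function vanish because $(D_j-Z)\psi_j'=0$. The $\bm m$ and $\bm n$ gradients vanish by construction and the orthogonality of $\psi_1'$ and $\psi_2'$. The $U$ gradient vanishes because $U_j'$ maximizes $g_\rho(\psi_j',\cdot)$.

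As $\rho\to\rho_0$, the quantities $Z$, $\bm f_j$ and $\bm h_j$ tend to zero, since $\Delta_0$ and its gradient vanish at $p_j$. Hence $\Delta_{\rho,W}\to\Delta_0$ uniformly on $\mathcal M$, and the second derivatives converge uniformly near $p_j$. Fix two small disjoint closed coordinate balls around $p_1$ and $p_2$ on which the Hessian of $\Delta_0$ is positive definite. For $\rho$ close enough to $\rho_0$, the function $\Delta_{\rho,W}$ is positive outside these balls. On each ball it is strictly convex and has the critical point $p_j'$ with value zero. Therefore $\Delta_{\rho,W}\geq0$, with zeros only at $p_1'$ and $p_2'$. By step 1, the protocol $(\psi_j',U_j')$ is optimal among all LOCC protocols. By Eq.~(\ref{slack}), it is the only maximizer among bases and unitaries.

{\it 4. The optimal basis.} In our model $\rho$ is real, so $g_\rho(\bar\psi,\overline G)=g_\rho(\psi,G)$. By uniqueness, complex conjugation preserves the pair of rays $\{\psi_1',\psi_2'\}$, and this pair is close to $\{\psi_1,\psi_2\}$.

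If $\det X>0$, then $O$ is a rotation and conjugation exchanges $\psi_1$ and $\psi_2$. It must then exchange $\psi_1'$ and $\psi_2'$. A qubit state orthogonal to its conjugate is an eigenstate of $\sigma_y$, so $\Fo=\Fi$. If $\det X<0$, then $O$ is a reflection and conjugation fixes each $\psi_j$, hence each $\psi_j'$. The optimal basis is real, and $\Fo=\Fr$.

For the last two assertions of Result 3, note that $P=Q=0$ and $wY>0$ both at $k=r=0$ and at $\zeta_B=\zeta_C=\pi/2$. In the first case $\rho\to\rho_0$ uniformly in $\zeta_B,\zeta_C$ as $k,r\to0$.

\section{A proof of the formulas for arbitrary damping}\label{C}

For a given protocol put $d_m=|(G_m)_{01}|$ and $e_m=|(G_m)_{10}|$. When $\beta_1=\gamma_1=0$, Eq.~(\ref{g}) gives
\begin{equation}\label{de}
g(\psi_m,G_m)\leq2w|\chi_m|d_me_m-b_m(Pd_m^2+Qe_m^2).
\end{equation}
Equality holds for an antidiagonal $G_m$ with a suitable relative phase.

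To prove Eq.~(\ref{damp}), write $\tau_A={\rm diag}(\kappa,1-\kappa)$. We treat $\kappa$ and $\tilde s$ as independent and assume $0<\kappa<1$. The endpoints follow because the right sides of Eqs.~(\ref{de}) and (\ref{damp}) are continuous in $\kappa$. Let $R_m$ be the entrywise real part of $|\psi_m\rangle\langle\psi_m|$. From $X=c\tau_A+\tilde s|0\rangle\langle1|$ we get $b_m=b(R_m)$ and $|\chi_m|=\xi(R_m)$. By Eq.~(\ref{sub}), the matrices $D=\sum d_m^2R_m$ and $E=\sum e_m^2R_m$ lie between $0$ and $I$. The function
\begin{equation}
\frac{\xi(R)^2}{b(R)}=c^2b(R)+2c\tilde sR_{01}+\tilde s^2\frac{R_{00}R_{11}}{\kappa R_{00}+(1-\kappa)R_{11}}
\end{equation}
is a linear function plus a multiple of a weighted harmonic mean. It is concave and homogeneous of degree one, hence superadditive.

If $b(D)=b(E)=0$, the total gain is not positive. Suppose that $b(D)\leq b(E)\neq0$, and set $t^2=b(D)/b(E)$. The Cauchy-Schwarz inequality and superadditivity give
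\begin{equation}
\sum_m|\chi_m|d_me_m\leq\Big(\sum_md_m^2b_m\Big)^{1/2}\Big(\sum_me_m^2\frac{|\chi_m|^2}{b_m}\Big)^{1/2}\leq t\,\xi(E).
\end{equation}
The total gain is then at most $2wt\xi(E)-(Pt^2+Q)b(E)$, and $Pt^2+Q\geq t^2\max\{P,Q\}+\min\{P,Q\}$. If $b(D)>b(E)$, exchange $(D,P)$ with $(E,Q)$. This proves the upper bound.

Conversely, given a real $E$ with $0\leq E\leq I$, choose $\phi$ with $E_{01}=\sqrt{E_{00}E_{11}}\cos\phi$. The vectors
\begin{equation}
|\psi_\pm\rangle=\tfrac1{\sqrt2}\big(\sqrt{E_{00}}\,|0\rangle+{\rm e}^{\pm{\rm i}\phi}\sqrt{E_{11}}\,|1\rangle\big)
\end{equation}
give two effects that add up to $E$. Each has $b=b(E)/2$ and $|\chi|=\xi(E)/2$. On these outcomes use an antidiagonal $G$ with moduli $t$ and $1$, placing $t$ at the entry that carries the larger of $P$ and $Q$. On the third effect $I-E$, reset the pair. This attains Eq.~(\ref{damp}).

For Eq.~(\ref{equal}), we have $P=Q=z$, so Eq.~(\ref{de}) is at most $2d_me_m(w|\chi_m|-zb_m)$. The matrix $E=\sum d_me_m|\psi_m\rangle\langle\psi_m|$ satisfies $E\leq I$, by Eq.~(\ref{sub}) and $2d_me_m\leq d_m^2+e_m^2$. Write $\sqrt{d_me_m}\,\psi_m=E^{1/2}\varphi_m$ with $\varphi_m$ in the range of $E$, so that $\sum|\varphi_m\rangle\langle\varphi_m|\leq I$. Equation (\ref{polar}) for the matrix $E^{1/2}XE^{1/2}$ gives $\sum d_me_m|\chi_m|\leq\|E^{1/2}XE^{1/2}\|_1$, which is the upper bound. To attain it, take an orthonormal eigenbasis $\{\varphi_1,\varphi_2\}$ of the polar factor of that matrix. Use the vectors $E^{1/2}\varphi_j$ with antidiagonal unitaries, and reset on $I-E$.

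\section{An analysis of the revival of the fidelity}\label{D}

If $c=0$ or $\cos\zeta_A=0$, then $\|X\|_1^2=1-s^2q$ is decreasing. Otherwise put $t=\sqrt{1-q}$, $\varrho=s/c$ and $m=\varrho\tan\zeta_A$. Equation (\ref{one}) is an increasing function of
\begin{equation}
K(t)=\|X\|_1^2/c^2=1+\varrho^2t^2+4\cos^2\zeta_A\;t(1-t^2)(m-t)_+ .
\end{equation}
This function is continuous, and it increases for $t>m$. For $0<t<\min\{1,m\}$, let $\delta=m-t>0$. Using $\varrho^2/\cos^2\zeta_A=\varrho^2+m^2$, we find
\begin{equation}
\begin{aligned}
\frac{K'(t)}{2\cos^2\zeta_A}&=(\varrho^2+m^2)t+2m-4t-6mt^2+8t^3\\
&=(\varrho^2-2)t+t\big[2t^2+(t-\delta)^2\big]+2\delta(1-t^2).
\end{aligned}
\end{equation}
If $\varrho^2\geq2$, this is positive, so the fidelity decreases with $q$ for every $\zeta_A$. If $\varrho^2<2$, choose $\zeta_A$ such that $m>0$ and $3m^2<2-\varrho^2$. Then $m<1$, and as $t$ increases to $m$ the last expression tends to $m(\varrho^2-2+3m^2)<0$. The fidelity therefore increases with $q$ on an interval just above $q=1-m^2$. Since $\varrho=a_0/a_1$, this proves Eq.~(\ref{mono}).

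\end{document}
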